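# Longer subdivisions: a saving of the right order, and paths of unequal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer proved that, for even $k$, the graph obtained from $K_t$ by replacing each edge with a path of length $k$ has extremal number $O(n^{1+1/k-\varepsilon})$. His $\varepsilon$ is exponentially small in $kt$. We prove the bound with $\varepsilon=1/(k^2(t-2)+k)$, which has the optimal order in $t$. We also bound $\varepsilon$ in terms of the degeneracy of the subdivided graph. Finally, for every $k\ge2$, we show that every bipartite subdivision of a multigraph whose paths all have length at least $k$ has extremal number $O(n^{1+1/k})$.

## 1. Introduction

Multigraphs are loopless. A *$(\ge k)$-subdivision* of $F$ replaces the edges of $F$ with internally disjoint paths of length at least $k$. The vertices of $F$ are its *branch vertices*. The subdivision is *even* if all the paths have even length. We write $F^{(k)}$ for the subdivision in which every path has length exactly $k$; this is denoted $F^{k-1}$ in [9].

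### Previous results

Settling two conjectures of Conlon and Lee [6], Janzer [9] proved the following for even $k$:

- $\mathrm{ex}(n,F^{(k)})=O(n^{1+1/k})$ for every multigraph $F$;
- $\mathrm{ex}(n,K_t^{(k)})=O(n^{1+1/k-\varepsilon})$ for some $\varepsilon=\varepsilon(k,t)>0$.

His proof gives an $\varepsilon$ smaller than $5^{-kt}$. Better bounds are known for $t=3$, when the graph is a cycle, and for $k=2$, where Janzer [8] obtained $\varepsilon=1/(4t-6)$. I know of no improvement for $k,t\ge4$. Jiang and Longbrake [12] extended the first statement to unbalanced host graphs.

More is known when $F$ is bipartite [5, 10], including the key step in the recent proof of the rational exponents conjecture [4]. Those bounds do not cover $F=K_t$.

For unequal lengths, Jiang and Seiver [14] proved $O(n^{1+16/k})$ for even $(\ge k)$-subdivisions of simple graphs. Better bounds are known for special families, such as generalized theta graphs [16] and certain subdivisions of complete bipartite graphs [13].

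### New results

Put
$$\varepsilon_k(s)=\frac1{k(ks+1)},\qquad\text{so that}\qquad \frac1k-\varepsilon_k(s)=\frac{s}{ks+1}.$$

**Theorem 1.** For even $k\ge2$ and $t\ge3$,
$$\mathrm{ex}(n,K_t^{(k)})=O\big(n^{1+1/k-\varepsilon_k(t-2)}\big)=O\big(n^{1+\frac{t-2}{k(t-2)+1}}\big).$$

If $F$ has $v$ vertices and $e\ge v$ edges, the standard random construction with deletions gives
$$\mathrm{ex}(n,F^{(k)})=\Omega\big(n^{1+\frac{e-v+1}{ke-1}}\big)=\Omega\big(n^{1+\frac1k-\frac v{ke}}\big).\tag{1}$$
So the saving for $K_t^{(k)}$ cannot exceed $2/(k(t-1))$. Theorem 1 therefore shows that the optimal saving is $\Theta_k(1/t)$. For $k=2$ it recovers [8].

**Theorem 2.** Let $k\ge2$ be any integer, and let $H$ be a bipartite $(\ge k)$-subdivision of a multigraph. Then $\mathrm{ex}(n,H)=O(n^{1+1/k})$.

Bipartiteness is necessary, and theta graphs show that the exponent is best possible [3].

**Theorem 3.** Let $k\ge 2$ be even, and let $H$ be an even $(\ge k)$-subdivision of a multigraph on $t\ge2$ vertices. Suppose that $H$ contains no $C_{2k}$, that is, no two of its paths of length $k$ are parallel. Then $\mathrm{ex}(n,H)=O(n^{1+1/k-\varepsilon_k(2t-3)})$.

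For sparse $F$, the saving need not depend on the number of vertices. Let $R(F,K_a)$ denote the Ramsey number.

**Theorem 4.** Let $k\ge 2$ be even, and let $F$ be a simple graph with $R(F,K_a)=O(a^\rho)$, where $\rho\ge1$. Then
$$\mathrm{ex}(n,F^{(k)})=O\big(n^{1+1/k-\varepsilon_k(2\rho)}\big).$$
If $F$ is $r$-degenerate with chromatic number $\chi\ge2$, one may take $\rho=4r(\chi-1)\le4r^2$.

A recent preprint of Draganić and Sudakov [7] proves $R(F,K_a)\le a^{O(\Delta)}$ for fixed $F$ of maximum degree $\Delta$ and large $a$. With that input, Theorem 4 gives a saving $\Omega(1/(k^2\Delta))$. By (1), this has the optimal order in $\Delta$ for every $\Delta$-regular $F$. Nothing else in this paper depends on [7].

The main new ingredient is Lemma 10. It implies that, in a $d$-regular $H$-free graph, every set of at least $Cn/d$ suitable vertices spans a *constant* proportion of the expected number of pairs joined by $k$-paths. The corresponding estimate in [9] loses a power of the density of the set, and iterating that loss is what makes $\varepsilon$ exponentially small.

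## 2. Linked pairs

We use a theorem of Chakraborti, Janzer, Methuku and Montgomery [2], also quoted in [4]:

> For $0<\gamma<1$ there is $\beta>0$ such that, for every $c>0$ and all sufficiently large $n$, every $n$-vertex graph with at least $cn^{1+\gamma}$ edges has a regular subgraph with $m\ge n^\beta$ vertices and at least $\beta cm^{1+\gamma}$ edges.

To prove $\mathrm{ex}(n,H)=O(n^{1+\gamma})$, it therefore suffices to show that every $d$-regular $H$-free graph on $n$ vertices has $d=O(n^\gamma)$.

From now on, $G$ is $d$-regular with $n$ vertices, and $d$ is sufficiently large. The graph $H$ is the forbidden subdivision, and $t$ is its number of branch vertices. Implied constants depend only on $H$ and $k$ (and on $\rho$ in Section 6).

Let $w_j(x,y)$ be the number of walks of length $j$ from $x$ to $y$. Then
$$\tau_j=\sum_{x,y}w_j(x,y)^2$$
counts closed walks of length $2j$. By the spectral theorem and Cauchy–Schwarz, the sequences $(\tau_j)_{j\ge0}$ and $(w_{2j}(z,z))_{j\ge0}$ are log-convex. Also $\tau_0=n$, $\tau_1=nd$ and $\tau_j\ge d^{2j}$.

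Fix an integer $M\ge|V(H)|$. For $\ell\ge2$, two distinct vertices are **$\ell$-linked** if, for each $0\le j\le M$, they are joined by $M+1$ internally disjoint paths of length $\ell+2j$. While we embed $H$, at most $M$ vertices are in use. So a linked pair can always be joined by a path of any of these lengths with unused interior. We call this *greedy embedding*.

A random variable $Z$ is **$\eta$-spread given $W$** if $\mathbb P(Z=f(W))\le\eta$ for every function $f$. Equivalently,
$$\mathbb E\max_z\mathbb P(Z=z\mid W)\le\eta.$$
In that case $Z$ is also $\eta$-spread given any function of $W$.

The next lemma is a probabilistic form of the device of lengthening a path by walking back and forth between two layers, as in [5].

**Lemma 5.** Let $X_0\dots X_\ell$, with $\ell\ge2$, be a walk in $G$ drawn from any distribution. Suppose that

- (a) it is a path with probability at least $1-\eta$;
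- (b) each $X_i$ with $0<i<\ell$ is $\eta$-spread given $(X_0,X_\ell)$;
- (c) $X_\ell$ is $\eta$-spread given $(X_0,X_{\ell-1})$.

Then $X_0$ and $X_\ell$ are $\ell$-linked with probability $1-O_{M,\ell}(\eta)$.

*Proof.* Sample $(x,y)$ with the law of $(X_0,X_\ell)$. A *$j$-trial* starts with $y_0=y$ and does the following for $i=1,\dots,j$:

- sample $z_i$ from the law of $X_{\ell-1}$ given $(X_0,X_\ell)=(x,y_{i-1})$;
- sample $y_i$ from the law of $X_\ell$ given $(X_0,X_{\ell-1})=(x,z_i)$.

It then samples the interior of $X_0\dots X_\ell$ given that the ends are $(x,y_j)$. Together with $y_0z_1y_1\dots z_jy_j$, this gives a walk of length $\ell+2j$ between $x$ and $y$. By induction, $(x,y_i)$ has the law of $(X_0,X_\ell)$ and $(x,z_i)$ has the law of $(X_0,X_{\ell-1})$. Hence the final walk of length $\ell$ has the original distribution.

Keeping $x,y$ fixed, run $M+1$ trials for each $0\le j\le M$, with fresh randomness each time. Given the entire past, the law of a sampling step depends only on its conditioning pair. By (b) and (c), a new vertex therefore equals any specified vertex from an earlier step with probability at most $\eta$. By (a), two vertices from the same step coincide with probability at most $\eta$.

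Only $O_{M,\ell}(1)$ vertices are sampled, and if they are all distinct then $x,y$ are $\ell$-linked. ∎

**Lemma 6.** Let $X_0\dots X_m$ be uniform on a set of $N$ walks. Then each $X_i$ with $0<i<m$ is $\big(n\sqrt{d\tau_{m-1}}/N\big)$-spread given $(X_0,X_m)$.

*Proof.* For any $f$, the number of walks with $X_i=f(X_0,X_m)$ is at most $\sum_{x,y}\max_z w_i(x,z)w_{m-i}(z,y)$. By Cauchy–Schwarz and log-convexity, the square of this sum is at most
$$n^2\sum_z w_{2i}(z,z)\,w_{2m-2i}(z,z)\le n^2\sum_z w_2(z,z)\,w_{2m-2}(z,z)=n^2d\tau_{m-1}.\qquad∎$$

## 3. Proof of Theorem 2

In this section $M=|V(H)|$. The Cauchy–Schwarz step in the next proof follows Janzer's method for counting degenerate closed walks [11].

**Lemma 7.** Let $\ell\ge2$ and let $H$ be a bipartite $(\ge\ell)$-subdivision of a multigraph. Suppose that $\ell$ is odd or $H$ is even. If $G$ is $H$-free, then $\tau_\ell\le C_0nd^\ell$, where $C_0=C_0(H,\ell)$.

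*Proof.* Suppose that $\tau_\ell>C_0nd^\ell$ with $C_0$ large. Log-convexity gives $\tau_\ell/\tau_{\ell-1}\ge(\tau_\ell/n)^{1/\ell}$, so
$$\eta:=\sqrt{d\tau_{\ell-1}/\tau_\ell}\le C_0^{-1/(2\ell)}.$$

Let $(X_i)_{i\in\mathbb Z/2\ell}$ be a uniformly random closed walk. Its law is invariant under rotation and reflection. Given the vertices at two positions, the two arcs between them are independent and uniform.

For any $f$, the number of closed walks with $X_\ell=f(X_0,X_{\ell-1})$ is at most
$$\sum_{x,z}w_{\ell-1}(x,z)\max_{y\in N(z)}w_\ell(x,y)\le\sqrt{\tau_{\ell-1}\cdot d\tau_\ell}=\eta\tau_\ell.$$
So $X_\ell$ is $\eta$-spread given $(X_0,X_{\ell-1})$. By conditional independence, it is also $\eta$-spread given $X_0,\dots,X_{\ell-1}$. By symmetry, $\mathbb P(X_i=X_j)\le\eta$ for all distinct positions $i,j$.

For $0<i<\ell$, the vertices $X_i$ and $X_{-i}$ are independent and identically distributed given $(X_0,X_\ell)$. Hence
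$$\mathbb E\max_z\mathbb P(X_i=z\mid X_0,X_\ell)\le\mathbb P(X_i=X_{-i})^{1/2}\le\sqrt\eta.$$
By conditional independence and rotation, every $X_i$ is thus $\sqrt\eta$-spread given any arc of length $\ell$ that omits position $i$.

These facts verify (a)–(c) of Lemma 5, with parameter $\sqrt\eta$, for $X_0\dots X_\ell$. They also do so for $X_0\dots X_{\ell+1}$: for (b) use the arcs $[\ell,2\ell]$ and $[\ell+1,2\ell+1]$, and for (c) use $[0,\ell]$. So for $m\in\{\ell,\ell+1\}$, the ends of any fixed arc of length $m$ are $m$-linked with probability $1-O(\sqrt\eta)$.

Now sample $(v,v')$ with the law of $(X_0,X_\ell)$, and then $2t$ independent uniform walks of length $\ell$ from $v$ to $v'$. Any two of them form a uniform closed walk.

If $\ell$ is even, then with positive probability their midpoints are pairwise $\ell$-linked. Since $H$ is even in this case, it embeds greedily.

If $\ell$ is odd, let $A$ consist of the vertices at position $(\ell-1)/2$ on the first $t$ walks. Let $B$ consist of the vertices at position $(\ell+1)/2$ on the other $t$ walks. With positive probability, all pairs within $A$ or within $B$ are $(\ell+1)$-linked, and all pairs between $A$ and $B$ are $\ell$-linked. Map the branch vertices in the two colour classes of $H$ into $A$ and $B$ respectively, and embed greedily.

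Both cases contradict $H$-freeness. ∎

**Proof of Theorem 2.** Suppose that $G$ is $H$-free and $d^k\ge Dn$, where $D$ is a large constant. Then $\tau_k\ge d^{2k}\ge Dnd^k$. If $k$ is odd, this contradicts Lemma 7.

Let $k$ be even. We have $\tau_{k-1}=O(nd^{k-1})$, by Lemma 7 if $k\ge4$ and trivially if $k=2$. By Lemma 6, each interior vertex of a uniform walk of length $k$ is $O(D^{-1/2})$-spread given the ends.

The same holds for a uniform walk $X_0\dots X_{k+1}$. Indeed, given $X_k$, the vertex $X_{k+1}$ is independent of the earlier ones. This handles $X_1,\dots,X_{k-1}$, and reversing the walk handles $X_k$.

For both lengths, (a) and (c) hold with parameter $O(1/d)$. So for $m\in\{k,k+1\}$, a uniform walk of length $m$ has $m$-linked ends with probability $1-O(D^{-1/2}+1/d)$.

Choose a uniform directed edge $vv'$. Run $t$ independent simple random walks of length $k/2$ from each of $v$ and $v'$, and let $A$ and $B$ be the two sets of endpoints. Two walks from the same vertex form a uniform $k$-walk. Two from different vertices form, with $vv'$, a uniform $(k+1)$-walk. With positive probability, all pairs within $A$ or within $B$ are $k$-linked, and all pairs between them are $(k+1)$-linked. Then $H$ embeds greedily, a contradiction. ∎

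## 4. Local density

From now on $k=2h$, the graph $H$ is an even $(\ge k)$-subdivision of a multigraph on $t\ge2$ vertices, and $G$ is $H$-free. Put
$$p=d^k/n.$$
By Lemma 7, there is $C_0=C_0(H,k)$ such that
$$\tau_\ell\le C_0nd^\ell\qquad(2\le\ell\le k).\tag{2}$$
Having fixed $C_0$, enlarge $M$ so that $M\ge k^2C_0$.

Call a path **light** if none of its subpaths of length $\ell\ge2$, including the path itself, has $\ell$-linked ends. This is a variant of the good paths of [5, 9].

At most $\tau_\ell/M$ walks of length $\ell$ have $\ell$-linked ends. So at most $h^2C_0nd^h/M\le nd^h/4$ walks of length $h$ contain such a subwalk. Only $O(nd^{h-1})$ walks of length $h$ fail to be paths. Hence
$$G\text{ has at least }nd^h/2\text{ light directed paths of length }h.\tag{3}$$

We need a standard pigeonhole fact.

**Lemma 8.** Given $m$, $q$ and $s$, if $T$ is large enough then every $q$-colouring of $[T]^m$ has a monochromatic box $I_1\times\dots\times I_m$ with all $|I_j|=s$.

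*Proof.* Restrict the last coordinate to $qs$ values. Colour each point of $[T]^{m-1}$ by its vector of $qs$ colours, and apply induction on $m$. Then choose $s$ equal entries of the common vector. ∎

In the next proof we build a path from one linked pair and a piece of a tree. This develops the idea behind the rich pairs of [9].

**Lemma 9.** There is a constant $T$ with the following property. Suppose that $G$ contains a complete $T$-ary rooted tree of depth $h$ whose root-to-leaf paths are all light. Then some two leaves in different branches at the root are joined by a light path in the tree.

*Proof.* Label the leaves $(a,\sigma)\in[T]\times[T]^{h-1}$ in the natural way, where $a$ is the branch. Suppose that the conclusion fails.

For $a<b$, the path between $(a,\sigma)$ and $(b,\sigma')$ has a subpath with linked ends. Since both halves are light, this subpath has the root in its interior. So we can colour the pair of leaves by some $(\alpha,\beta)\in[h]^2$ such that the depth-$\alpha$ ancestor of the first and the depth-$\beta$ ancestor of the second are $(\alpha+\beta)$-linked. Here a leaf counts as its own ancestor.

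Let $R$ be the $h^2$-colour Ramsey number of $K_t$. Apply Lemma 8 in turn to each pair $a<b\le R$. For large $T$, this gives boxes $B_a\subseteq[T]^{h-1}$, with all sides of size $M$, such that the colour is constant on each $B_a\times B_b$. Keep only the leaves in these boxes and their ancestors.

By Ramsey's theorem, there are $t$ branches for which all pairs have the same colour $(\alpha,\beta)$. Number them $1,\dots,t$, reversing their order if necessary so that $\alpha\le\beta$. Now, for $a<b$, every depth-$\alpha$ vertex of branch $a$ is $(\alpha+\beta)$-linked to every depth-$\beta$ vertex of branch $b$.

Choose a depth-$\alpha$ vertex $x_a$ in each branch $a$. These will be the branch vertices of $H$. To each edge $ab$ of the underlying multigraph, with $a<b$, assign a downward path of length $\beta-\alpha$ from $x_b$. If $\beta>\alpha$, use different children of $x_b$ for different edges. This is possible because the multigraph has at most $M$ edges.

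Greedily join the lower end of each such path to the corresponding $x_a$. This produces an $x_a$–$x_b$ path of any prescribed length
$$(\beta-\alpha)+(\alpha+\beta+2j)=2\beta+2j,\qquad0\le j\le M.$$
Since $2\beta\le k$, we obtain a copy of $H$, a contradiction. ∎

**Lemma 10.** There are constants $c,C>0$ with the following property. Let $\mathcal P$ be a family of at least $Cnd^{h-1}$ light directed paths of length $h$. Then at least $c|\mathcal P|^2/n$ ordered pairs of vertices are the ends of a path of length $k$ formed by two members of $\mathcal P$ with the same first vertex.

*Proof.* Take $T$ from Lemma 9 and put $c_1=1/(2T^{2h})$. Let $\eta>0$ be sufficiently small in terms of $T$, $M$ and $k$, and put $C=2h/\eta$.

*Step 1: pruning.* Whenever a path of length $i$, with $0\le i<h$, is an initial segment of at least one but fewer than $d^{h-i-1}/\eta$ remaining members, delete those members. Each initial segment is treated at most once. So at most $hnd^{h-1}/\eta\le|\mathcal P|/2$ members are deleted.

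Let $\mathcal P'$ be the remaining family. A path of length $i+1$ has at most $d^{h-i-1}$ extensions to length $h$. Therefore:

> $(*)$ In a uniform member of $\mathcal P'$, given any proper initial segment, the next vertex takes each value with probability at most $\eta$.

Let $\mathcal W$ be the set of walks $u_0\dots u_k$ for which both $u_hu_{h-1}\dots u_0$ and $u_hu_{h+1}\dots u_k$ belong to $\mathcal P'$. By Cauchy–Schwarz, $|\mathcal W|\ge|\mathcal P|^2/(4n)$.

*Step 2: at least $c_1|\mathcal W|$ members of $\mathcal W$ are light paths.* Fix a vertex $v$ at which some member of $\mathcal P'$ starts. Map the complete $T$-ary tree of depth $h$ randomly into $G$ as follows. Send the root to $v$. Sample the children of each node independently from the next-vertex distribution in $(*)$, given the path from the root to that node.

By $(*)$, any two nodes have the same image with probability at most $\eta$. So the map is injective with probability at least $1/2$. In that event, Lemma 9 gives a light path between two leaves in different branches.

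There are at most $T^{2h}$ such pairs of leaves. Each pair yields a uniform member of $\mathcal W$ with $u_h=v$. So a proportion at least $c_1$ of these members are light paths. Now sum over $v$.

*Step 3: these light paths have many different pairs of ends.* Put $s=\lceil1/\eta\rceil$ and $L=(k+1)!\,s^{k+1}$. Regard a walk as the set $\{(i,u_i):0\le i\le k\}$. By the Erdős–Rado sunflower lemma, any family of more than $L$ walks contains a *sunflower*: $s$ distinct walks that, at each position, either all agree or are pairwise different.

Suppose that the light paths in $\mathcal W$ have at most $c_1|\mathcal W|/(2L)$ ordered pairs of ends. For each pair of ends, remove sunflowers until at most $L$ paths remain. The removed sunflowers are disjoint and cover at least $c_1|\mathcal W|/2$ light paths.

Each sunflower has positions $a,b$, with $b-a\ge2$, such that its walks agree at $a$ and at $b$ and are pairwise different at every position in between. So there is a union $\mathcal Q$ of sunflowers with the same $(a,b)$ and with $|\mathcal Q|\ge c_1|\mathcal W|/(2k^2)$. Since $\mathcal W$ is closed under reversal, we may assume that $b>h$.

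Choose $u_0\dots u_k$ uniformly from $\mathcal Q$, and apply Lemma 5 to $u_a\dots u_b$.

- It is always a path.
- For $a<i<b$, the vertex $u_i$ is $\eta$-spread given the sunflower, and hence given $(u_a,u_b)$.
- By $(*)$, for any $f$, at most $\eta|\mathcal W|$ members of $\mathcal W$ satisfy $u_b=f(u_a,u_{b-1})$. So in $\mathcal Q$ the vertex $u_b$ is $(2k^2\eta/c_1)$-spread given $(u_a,u_{b-1})$.

The constant $c_1$ does not depend on $\eta$. For small $\eta$, the vertices $u_a,u_b$ are therefore $(b-a)$-linked with positive probability. This contradicts lightness, so the lemma holds with $c=c_1/(8L)$. ∎

**Corollary 11.** There are constants $c>0$ and $C\ge1$, and disjoint sets $V_0,\dots,V_{t-1}\subseteq V(G)$ with $|V_0|\ge cn$, such that the following holds. For every $1\le i<t$ and every $S\subseteq V_0$ with $|S|\ge Cn/d$, at least $cp|S|^2$ ordered pairs in $S$ are joined by a path of length $k$ with interior in $V_i$. In particular, $cp\le1$.

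*Proof.* By (3), at least $n/4$ vertices $x$ are each the last vertex of at least $d^h/4$ light paths of length $h$. Colour $V(G)$ independently and uniformly with $0,\dots,t-1$.

Fix such an $x$ and a colour $i\ge1$. Count the light paths ending at $x$ whose other $h$ vertices all have colour $i$. The mean is at least $t^{-h}d^h/4$. Each of the paths ending at $x$ shares a vertex other than $x$ with at most $h^2d^{h-1}$ of them, so the variance is $O(d^{2h-1})$.

By Chebyshev's inequality, with probability $1/t-O(1/d)$ the vertex $x$ has colour $0$ and all $t-1$ counts are at least $t^{-h}d^h/8$. Fix a colouring for which this holds for $\Omega(n)$ vertices $x$, and let $V_0$ be the set of these vertices. For $i\ge1$, let $V_i$ be the $i$-th colour class.

Given $S$ and $i$, apply Lemma 10 to the $\Omega(|S|d^h)$ light paths that end in $S$ and have all their other vertices in $V_i$. The last assertion follows by taking $S=V_0$. ∎

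## 5. Proofs of Theorems 1 and 3

The next lemma is needed only for Theorem 3. Call an ordered pair $(x,y)$ **poor** if it is joined by a path of length $k$, but at most $M$ neighbours of $y$ are $(k+1)$-linked to $x$.

**Lemma 12.** There are $O(n^2\sqrt{p/d})$ poor pairs.

*Proof.* Suppose that there are $B>0$ poor pairs, and fix a $k$-path for each. Choose a uniform poor pair $(x,y)$ and extend its path to a uniform neighbour of $y$. The result is uniform on a set of $Bd$ walks of length $k+1$. Its ends are $(k+1)$-linked with probability at most $M/d$.

Conditions (a) and (c) of Lemma 5 hold with parameter $O(1/d)$. By Lemma 6 and (2), condition (b) holds with parameter
$$\frac{n\sqrt{d\tau_k}}{Bd}=O\left(\frac{n^2\sqrt{p/d}}{B}\right).$$
By Lemma 5, this parameter must be bounded below by a positive constant. ∎

We prove both theorems by passing to nested neighbourhoods, as in [8, 9]. For Theorem 1, let $H=K_t^{(k)}$ and $s=t-2$. For Theorem 3, let $s=2t-3$.

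Since $p^sd=d^{ks+1}/n^s$, it suffices to prove that $p^sd=O(1)$. Suppose that $p^sd\ge D$ for a large constant $D$. The implied constants below do not depend on $D$. As $p=O(1)$,
$$p^jd=\Omega(D)\qquad(0\le j\le s).\tag{4}$$

For Theorem 1, put $S_0=V_0$. For Theorem 3, use Lemma 12 and Markov's inequality to choose $S_0\subseteq V_0$, with $|S_0|\ge|V_0|/2$, such that each $x\in S_0$ lies in $O(n\sqrt{p/d})$ poor pairs $(x,y)$.

For $i=1,\dots,t-1$ we construct:

- a vertex $x_i\in S_{i-1}$;
- a nonempty set $S_i\subseteq S_{i-1}\setminus\{x_i\}$ with $|S_i|=\Omega(p^in)$;
- for each $y\in S_i$, an $x_i$–$y$ path $P_{i,y}$ of length $k$ with interior in $V_i$.

Since $i-1\le t-2\le s$, (4) gives $|S_{i-1}|=\Omega(Dn/d)$, so Corollary 11 applies. It gives $x_i\in S_{i-1}$ and a set $Y\subseteq S_{i-1}\setminus\{x_i\}$, with $|Y|\ge cp|S_{i-1}|$, such that a suitable path $P_{i,y}$ exists for each $y\in Y$. Fix these paths.

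Discard $y\in Y$ if, for some $j<i$, the paths $P_{j,y}$ and $P_{j,x_i}$ share an interior vertex. Such a $y$ lies within distance $k-1$ of one of $O(1)$ fixed vertices. So the number discarded is
$$O(d^{k-1})=O(pn/d)=O(|Y|/D).$$

For Theorem 3, also discard $y$ if $(x_i,y)$ is poor. Since $2i-1\le s$, the proportion of $Y$ lost in this way is
$$O\left(\frac{\sqrt{p/d}}{p^i}\right)=O\big((p^{2i-1}d)^{-1/2}\big)=O(D^{-1/2}).$$

For large $D$, at least half of $Y$ remains. Let $S_i$ be the remaining set.

Finally choose $x_t\in S_{t-1}$, and consider the paths $P_{j,x_i}$ for $j<i\le t$. Their interiors avoid $V_0$, which contains every $x_i$. Paths with different $j$ have interiors in different sets $V_j$. Paths with the same $j$ are internally disjoint by the first discarding rule. So these paths form a copy of $K_t^{(k)}$, and this contradiction proves Theorem 1.

For Theorem 3, use $x_1,\dots,x_t$ as the branch vertices. Each pair needs at most one path of length $k$, so keep just those paths $P_{j,x_i}$ that are needed. No pair $(x_j,x_i)$ with $j<i$ is poor. To add a path of even length at least $k+2$ between them, choose an unused neighbour of $x_i$ that is $(k+1)$-linked to $x_j$, and join it to $x_j$ greedily. Doing this for every longer path embeds $H$, a contradiction. ∎

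## 6. Proof of Theorem 4

Let $H=F^{(k)}$. It suffices to show that $p^{2\rho}d<1$ when $d$ is large. Suppose instead that $1/p\le d^{1/(2\rho)}$.

Let $\Gamma$ be the graph on $V_0$ in which two vertices are adjacent if $G$ has a path of length $k$ between them. Fix one such path for each edge of $\Gamma$. We pass to a random induced subgraph, as Mubayi and Verstraëte [17] do in their Ramsey constructions. Keep each vertex independently with probability $m/n$, where
$$m=\gamma\sqrt d/p$$
and $0<\gamma<1$ is a small constant. Then $m\le d$, and $m$ tends to infinity with $d$. The expected size of the sample is at least $cm$.

*Conflicts.* A *conflict* consists of an edge $xy$ of $\Gamma$ and a third vertex of $V_0$ that is within distance $k-1$ in $G$ of an interior vertex of the path for $xy$. There are $O(nd^k\cdot d^{k-1})=O(n^3p^2/d)$ conflicts. The expected number in the sample is $O(m^3p^2/d)=O(\gamma^2m)$.

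If $U\subseteq V_0$ contains no conflict, then the paths for the edges of $\Gamma[U]$ have disjoint interiors, and these interiors avoid $U$. Since $G$ is $F^{(k)}$-free, $\Gamma[U]$ is then $F$-free.

*Independent sets.* Put $f=\lceil(\log d)/(cp)\rceil$, with $c$ and $C$ as in Corollary 11. Given an independent set $I$ of $\Gamma$, run the Kleitman–Winston algorithm [15]. Start with $S=V_0$. While $|S|>Cn/d$, remove a vertex of maximum degree in $\Gamma[S]$, breaking ties by a fixed order. If that vertex belongs to $I$, record it and also remove its neighbours.

By Corollary 11, each recorded vertex multiplies $|S|$ by at most $1-cp$. So at most $f$ vertices are recorded. The recorded set determines the final $S$, which contains the rest of $I$. Hence the expected number of independent sets of size $4f$ in the sample is at most
$$\sum_{j=0}^fm^j\frac{(Cm/d)^{4f-j}}{(4f-j)!}\le(f+1)\,d^f\,d^{-3f/2}\le1.$$
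Here we used $eCm/(3fd)\le d^{-1/2}$, which holds for large $d$.

Delete one vertex from each conflict and from each independent $4f$-set in the sample. For small $\gamma$, some outcome leaves a set $U$ with $|U|\ge cm/2$. The graph $\Gamma[U]$ is $F$-free and has no independent set of size $4f$. Therefore
$$cm/2<R(F,K_{4f})=O\big((\log d)^\rho p^{-\rho}\big).$$
It follows that
$$\sqrt d=O\big((\log d)^\rho p^{1-\rho}\big)=O\big((\log d)^\rho d^{1/2-1/(2\rho)}\big),$$
which is false for large $d$. This proves the first assertion.

The second assertion follows from the next lemma. It is a multipartite form of the dependent random choice argument of Alon, Krivelevich and Sudakov [1], included for completeness.

**Lemma 13.** If $F$ is $r$-degenerate with chromatic number $\chi\ge2$, then $R(F,K_a)=O(a^{4r(\chi-1)})$.

*Proof.* Let $J$ be a graph on $N=Da^{4r(\chi-1)}$ vertices with no independent set of size $a$, where $D$ is a large integer. Put $b=2r$. By Turán's theorem, any $s\ge2a$ vertices induce a graph of average degree at least $s/(2a)$. By convexity, there are at least $(2a)^{-b^2}s^{2b}$ homomorphisms from $K_{b,b}$ to that graph.

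Let $Z_j$ count the homomorphisms to $J$ from the complete $j$-partite graph with parts of size $b$. Thus $Z_0=1$ and $Z_1=N^b$. We have $Z_j=\sum_Qs(Q)^b$, where $Q$ ranges over the homomorphisms counted by $Z_{j-1}$, and $s(Q)$ is the number of common neighbours of the image of $Q$.

If $Z_j/Z_{j-1}\ge2(2a)^b$, then the terms with $s(Q)\ge2a$ contribute at least half of this sum. Cauchy–Schwarz then gives
$$\frac{Z_{j+1}}{Z_j}\ge\frac1{4(2a)^{b^2}}\cdot\frac{Z_j}{Z_{j-1}}.$$
By induction, for large $D$ and all $1\le j\le\chi$,
$$Z_j/Z_{j-1}=\Omega\big((Na^{-b(\chi-1)})^b\big)=\Omega(D^rN^r).$$

Consider a homomorphism $(Q_1,\dots,Q_\chi)$, where each $Q_i$ is a $b$-tuple. Let $A_i$ be the common neighbourhood of all the $Q_j$ with $j\ne i$, so that $Q_i\subseteq A_i$. Call the homomorphism *bad* if, for some $i$, some $r$-tuple of common neighbours of $Q_i$ has fewer than $|V(F)|$ common neighbours in $A_i$. Repetitions in the tuple are allowed.

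To count bad homomorphisms, choose $i$, then the other parts, then the $r$-tuple, and finally $Q_i$. This gives at most $\chi Z_{\chi-1}N^r|V(F)|^b$, which is less than $Z_\chi$ for large $D$. So some homomorphism is not bad.

For $j\ne i$, every vertex of $A_j$ is a common neighbour of $Q_i$. So, for a homomorphism that is not bad, any set of at most $r$ vertices of $\bigcup_{j\ne i}A_j$ has at least $|V(F)|$ common neighbours in $A_i$. Embed $F$ one vertex at a time in a degeneracy order, sending colour class $i$ into $A_i$. ∎

## 7. What remains open

Theorem 1 and (1) determine the optimal saving for $K_t^{(k)}$ to within a factor of $2k$. Whether it has order $1/(kt)$ uniformly in both parameters remains open. Our method stops at sets of size about $n/d$, where the pruning in Lemma 10 no longer guarantees branching at every level of the tree.
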